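\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\def\Re{\mathop{\rm Re}\nolimits}
\def\M{\mathop{\bf M}\nolimits}
\def\Todd{\mathop{\rm Todd}\nolimits}
\def\Id{\mathop{\rm Id}\nolimits}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}

\begin{document}
\title{The Ehrhart formula for symbols via Taylor's formula}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We give a short, self-contained proof of the Ehrhart formula for symbols of Guillemin, Sternberg and Weitsman. Taylor's formula, a telescoping sum and a cutoff take the place of the Euler-MacLaurin formula with remainder.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction.}
Fix a convex polytope $\Delta\subset\R^n$ with integer vertices, having the origin as an interior point. Write it as
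$$x\cdot u_i+a_i\geq0,\qquad i=1,\dots,m,$$
with one inequality for each facet, the $u_i$ being primitive lattice vectors and the $a_i$ positive integers. For $t>0$ and $h\in\R^m$, let $\Delta_{t,h}$ be the polytope obtained on replacing each $a_i$ by $ta_i+h_i$. We wish to compare
$$p(N,f):=\sum_{\ell\in N\Delta\cap\Z^n}f(\ell)\qquad\hbox{with}\qquad
\tilde p(t,h,f):=\int_{\Delta_{t,h}}f(x)\,dx$$
as the positive integer $N$ grows.

For $f=1$ the sum is the Ehrhart polynomial \cite{Ehr}. Call $\Delta$ {\bf simple} if each vertex lies on exactly $n$ facets, and {\bf regular} if, in addition, the normals $u_i$ of these facets form a basis of $\Z^n$. For regular $\Delta$ and polynomial $f$, Khovanskii and Pukhlikov \cite{KP} proved that
$$p(N,f)=\left.\Todd\left(\frac{\partial}{\partial h}\right)\tilde p(N,h,f)\right|_{h=0},
\qquad \Todd(z):=\prod_{i=1}^m\frac{z_i}{1-e^{-z_i}}.$$
For simple polytopes the operator must be modified; see for example \cite{BV}.

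Guillemin, Sternberg and Weitsman \cite{GSW} found what becomes of this identity for a {\bf symbol of order} $r$, that is, a function $f\in C^\infty(\R^n)$ obeying
\begin{equation}\label{symbol}
|\partial^\alpha f(x)|\leq A_\alpha(1+|x|)^{r-|\alpha|}\qquad\hbox{for all }\alpha.
\end{equation}
Such an $f$ is {\bf polyhomogeneous}, written $f\in S^r$, if there are degrees $r=r_0>r_1>\cdots\to-\infty$ and symbols $f_j$, each agreeing for large $|x|$ with a function $f_j^\circ$ homogeneous of degree $r_j$, such that
$$f-(f_0+\dots+f_J)=o(|x|^{r_J})\qquad\hbox{for every }J.$$
By a symbol in $N$ we mean the restriction to the positive integers of a symbol on $\R$. In the regular case their theorem reads as follows.

\begin{theorem}[\cite{GSW}]\label{regular}
If $\Delta$ is regular and $f\in S^r$, then $p(N,f)-\tilde p(N,0,f)$ is a polyhomogeneous symbol in $N$, and there is a constant $C$ for which
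$$p(N,f)-\tilde p(N,0,f)\sim\left.\left(\Todd\left(\frac{\partial}{\partial h}\right)-\Id\right)\tilde p(N,h,f)\right|_{h=0}+C.$$
\end{theorem}

They also identified the constant. A {\bf gauged symbol} is a smooth function $f(x,s)$ on $\R^n\times\C$, holomorphic in $s$, such that $f(\cdot,s)$ is a symbol of order $r+\Re s$, with constants $A_\alpha$ locally bounded in $s$.\footnote{Local boundedness is tacit in \cite{GSW}, and the theorem fails without it. Runge's theorem gives polynomials $P_j(s)$ converging at each point, geometrically fast, to the indicator function of $\{0\}$. Take $\beta\in C_0^\infty(-\frac12,\frac12)$ with $\beta(0)\neq\int\beta$. Then $\sum_{j\geq1}(P_{j+1}(s)-P_j(s))\beta(x-j)$ is a Schwartz function of $x\in\R$ for each $s$, but (\ref{difference}) is discontinuous at $s=0$.} The basic example is $f(x)(1+|x|^2)^{s/2}$. For any gauged symbol with $f(x,0)=f(x)$, the function
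\begin{equation}\label{difference}
\sum_{\ell\in\Z^n}f(\ell,s)-\int_{\R^n}f(x,s)\,dx,\qquad \Re s<-r-n,
\end{equation}
continues to an entire function, whose value at $s=0$ is $C$.

In \S2 we prove all of this in the full generality of \cite{GSW}: simple polytopes, weighted sums, and symbols which need not be polyhomogeneous. The complete statement is Theorem \ref{main}.

The proof in \cite{GSW}, the only earlier one known to us, starts from the Euler-MacLaurin formula with remainder of \cite{KSW,AW}. That formula requires periodic Bernoulli functions and their twisted analogues, a weighted decomposition of $\Delta$ into signed polarized cones, and a symmetry of the operators under reversal of edges. One must then follow the remainder on each cone as $N\to\infty$. Paycha's refinements \cite{Pa} also go through an Euler-MacLaurin formula for polytopes.

We need none of this, nor any Fourier transform, nor the formula for polynomials. We prove one estimate for Riemann sums of smooth functions, and use it twice. Split $f$ by a cutoff $\chi(x/N)$ which equals $1$ near the origin and is supported inside $N\Delta$. After rescaling, the outer piece is $N^r$ times a bounded family of smooth functions, so the estimate applies and gives the Todd terms. When $N$ increases by one, the inner piece changes only on a shell that avoids both the origin and the boundary. The same estimate then shows that its contribution converges rapidly, and the limit is $C$.

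The estimate itself, Proposition \ref{riemann}, is a weighted and uniform version of a theorem of Guillemin and Sternberg \cite{GS}; see \cite{Ta,BeV} for polytopes which are not simple. We follow \cite{GS} in localizing by a partition of unity, and \cite{BV,KSW,GS} in averaging over characters. On an orthant, however, \cite{GS} use exponentials, Poisson summation and the density of product functions, while \cite{BeV} use the one-dimensional formula with remainder. We use Taylor's formula and a telescoping sum, which is Euler's own derivation of the summation formula (see \cite[Ch.~XIII]{Ha}) carried out in $n$ variables at once. Regularizing a sum by a smooth cutoff is also a familiar device; see \cite{Tao} in one variable and \cite{BK} on lattices. Our contribution is to combine these ideas into a proof of the theorem of \cite{GSW}. (The Ehrhart theorem derived in \cite[\S5]{GS} is a different statement. It concerns slices of a cone in $\R^{n+1}$, which stay away from the origin.)

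\section{The formula for simple polytopes.}
From now on $\Delta$ is simple. Attach a complex number $q_i$ to the $i$-th facet. For $\ell\in N\Delta$ let $w(\ell)$ be the product of the $q_i$ over the facets of $N\Delta$ containing $\ell$, and put
$$p_w(N,f):=\sum_{\ell\in N\Delta\cap\Z^n}w(\ell)f(\ell).$$
The ordinary sum has all $q_i=1$, the sum in \cite{KSW} has all $q_i=\frac12$, and \cite{AW} allow any common value $q$.

We recall the operator that replaces $\Todd$. For a vertex $v$, let $I_v$ be the set of indices of the facets through $v$. Let $\Gamma_v$ be the group of all $\lambda\in(\C^*)^m$ such that
$$\lambda_i=1\ \hbox{ for }i\notin I_v,\qquad\quad\prod_{i=1}^m\lambda_i^{\ell\cdot u_i}=1\ \hbox{ for all }\ell\in\Z^n.$$
This is the character group of the finite quotient of $\Z^{I_v}$ by the lattice of vectors $(\ell\cdot u_i)_{i\in I_v}$. Set $\Gamma:=\bigcup_v\Gamma_v$ and
\begin{equation}\label{defM}
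\tau_i(z,\zeta):=z\,\frac{q_i+(1-q_i)\zeta e^{-z}}{1-\zeta e^{-z}},\qquad
\M(z):=\sum_{\lambda\in\Gamma}\prod_{i=1}^m\tau_i(z_i,\lambda_i)=\sum_\gamma b_\gamma z^\gamma.
\end{equation}
Then $\M(\partial/\partial h)$ is the operator of \cite{KSW,AW,GSW}. (In \cite{KSW,AW} the elements of $\Gamma$ are grouped according to the face cut out by the facets with $\lambda_i\neq1$.) If $\Delta$ is regular and all $q_i=1$, then $\M=\Todd$.

Since $\tau_i(0,\zeta)$ is $1$ for $\zeta=1$ and $0$ otherwise, we have $b_0=1$ and
\begin{equation}\label{restrict}
\M(z)=\sum_{\lambda\in\Gamma_v}\prod_{i\in I_v}\tau_i(z_i,\lambda_i)\qquad\hbox{when }z_i=0\hbox{ for all }i\notin I_v.
\end{equation}
A superscript $[k]$ on a power series denotes its part of total degree at most $k$.

\subsection{A telescoping sum.}
We begin with the orthant $\R^n_+$, whose facets carry weights $q_1,\dots,q_n$. Thus a point $\nu\in\Z^n_{\geq0}$ has weight $w(\nu)=\prod_{i:\,\nu_i=0}q_i$.

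\begin{lemma}\label{orthant}
Let $|\lambda_1|=\dots=|\lambda_n|=1$ and $T_\lambda(z):=\prod_{i=1}^n\tau_i(z_i,\lambda_i)$. Let $G$ be smooth and supported in $[-R,R]^n$, and let $V(y):=\int_{y+\R^n_+}G$. Then for $k\geq0$ and $0<\epsilon\leq1$,
$$\epsilon^n\sum_{\nu\in\Z^n_{\geq0}}w(\nu)\lambda^\nu G(\epsilon\nu)
=T_\lambda^{[k]}(-\epsilon\partial)V(0)+O\big(\epsilon^{k+1}\|G\|_{C^{k+n+1}}\big),$$
with an implied constant independent of $\epsilon$ and $G$.
\end{lemma}

\begin{proof}
We have $(-\partial_1)\cdots(-\partial_n)V=G$ and $|\partial^\alpha V|\leq(2R)^n\|G\|_{C^{|\alpha|}}$, and $V$ vanishes where some $y_i>R$. Put $W:=T_\lambda^{[k+n]}(-\epsilon\partial)V$, and let $E_i$ be the shift $(E_iV)(y)=V(y+\epsilon e_i)$. By (\ref{defM}),
$$\prod_i(1-\lambda_ie^{-z_i})\;T_\lambda^{[k+n]}(z)\equiv\prod_i\big(q_i+(1-q_i)\lambda_ie^{-z_i}\big)\;z_1\cdots z_n$$
modulo terms of degree greater than $k+n$. For $z=-\epsilon\partial$, the series $e^{-z_i}$ is the Taylor series of $E_i$. Hence, uniformly on $\R^n$,
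\begin{equation}\label{cell}
\prod_i(1-\lambda_iE_i)\,W=\epsilon^n\prod_i\big(q_i+(1-q_i)\lambda_iE_i\big)\,G+O\big(\epsilon^{k+n+1}\|G\|_{C^{k+n+1}}\big).
\end{equation}
Indeed, both main terms are fixed linear combinations of the functions $\epsilon^{|\alpha|}\partial^\alpha V(y+\epsilon\theta)$ with $|\alpha|\leq k+n$ and $\theta\in\{0,1\}^n$. Expand each of these about $y$ up to order $k+n$ in $\epsilon$. The Taylor polynomials cancel by the congruence, and the remainders have the stated size.

Evaluate (\ref{cell}) at $y=\epsilon\nu$, multiply by $\lambda^\nu$, and sum over $\nu\in\Z^n_{\geq0}$. Both main terms vanish unless all $\nu_i\leq R/\epsilon$, so only $O(\epsilon^{-n})$ errors occur. In each variable apply the identities
$$\sum_{j\geq0}\zeta^j(c_j-\zeta c_{j+1})=c_0,\qquad
\sum_{j\geq0}\zeta^j\big(qc_j+(1-q)\zeta c_{j+1}\big)=qc_0+\sum_{j\geq1}\zeta^jc_j,$$
valid for finitely supported sequences. The left side of (\ref{cell}) sums to $W(0)$. The right side sums to the weighted sum in the lemma, with error $O(\epsilon^{k+1}\|G\|_{C^{k+n+1}})$. Finally, the terms of $W(0)$ of degree greater than $k$ fit into the same error.
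\end{proof}

\subsection{Riemann sums.}
For $g\in C^\infty(\R^n)$ let $\|g\|_K$ be the $C^K$ norm of $g$ on $2\Delta$, and let
$$B_\gamma(g):=\left.\partial_h^\gamma\,\tilde p(1,h,g)\right|_{h=0}.$$
If $|h_i|\leq\eta a_i$ for all $i$, with $\eta<1$, then $\Delta_{1,h}$ lies between $(1-\eta)\Delta$ and $(1+\eta)\Delta$. So for $\gamma\neq0$ the number $B_\gamma(g)$ depends only on the values of $g$ near $\partial\Delta$.

\begin{proposition}\label{riemann}
The function $\tilde p(1,h,g)$ is smooth near $h=0$, and $B_\gamma(g)=O(\|g\|_{|\gamma|})$. For every $k\geq0$,
\begin{equation}\label{RS}
\sum_{\ell\in N\Delta\cap\Z^n}w(\ell)g(\ell/N)=\sum_{|\gamma|\leq k}b_\gamma N^{n-|\gamma|}B_\gamma(g)+O\big(N^{n-k-1}\|g\|_{k+n+1}\big).
\end{equation}
The implied constants are independent of $N$ and $g$.
\end{proposition}

\begin{proof}
For each vertex $v$, let $U_v$ be the set of interior points of $2\Delta$ at which $x\cdot u_i+a_i>0$ for all $i\notin I_v$. These open sets cover $\Delta$, since a point of $\Delta$ lies in $U_v$ whenever $v$ is a vertex of the smallest face containing it. Using a fixed partition of unity on a neighborhood of $\Delta$, we may assume that $g$ is supported in a fixed compact subset of one $U_v$. On this set the inequalities with $i\notin I_v$ hold strictly, even after a small perturbation $h$, and so they can be ignored.

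Number the facets so that $I_v=\{1,\dots,n\}$. Let $L$ be the matrix with rows $u_1,\dots,u_n$, so that $d:=|\det L|=|\Gamma_v|$. In the coordinates $y=L(x-v)$, that is $y_i=x\cdot u_i+a_i$, write $g(x)=G(y)$, and define $V$ as in Lemma \ref{orthant}. For small $h$,
$$\tilde p(1,h,g)=d^{-1}V(-h_1,\dots,-h_n).$$
This proves the first two assertions. Together with (\ref{restrict}), it shows that the sum on the right of (\ref{RS}) equals
$$\frac{N^n}{d}\sum_{\lambda\in\Gamma_v}T_\lambda^{[k]}(-\partial/N)V(0).$$

Since $v$ is integral, $\ell\mapsto\nu=L(\ell-Nv)$ maps $\Z^n$ bijectively onto $L\Z^n$. By orthogonality of characters, the indicator function of $L\Z^n$ in $\Z^n$ is $d^{-1}\sum_{\lambda\in\Gamma_v}\lambda^\nu$. So the left side of (\ref{RS}) equals
$$\frac1d\sum_{\lambda\in\Gamma_v}\ \sum_{\nu\in\Z^n_{\geq0}}w(\nu)\lambda^\nu G(\nu/N).$$
Now apply Lemma \ref{orthant} with $\epsilon=1/N$.
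\end{proof}

If $g$ is supported in the interior of $\Delta$, the weights and the terms with $\gamma\neq0$ drop out, leaving
\begin{equation}\label{interior}
\sum_{\ell\in\Z^n}g(\ell/N)-\int_{\R^n}g(x/N)\,dx=O\big(N^{n-k-1}\|g\|_{k+n+1}\big).
\end{equation}

\subsection{The cutoff.}
Let $f$ be a symbol of order $r$, and write $f^t(x):=f(tx)$. Fix a smooth function $\chi$, supported in the interior of $\Delta$ and equal to $1$ on a ball $|x|\leq\delta$. For $t\geq1$ and $x\in2\Delta$ with $|x|\geq\delta/2$, the quantity $1+|tx|$ is comparable to $t$. So (\ref{symbol}) and the chain rule give, for all $\mu,K\geq0$,
\begin{equation}\label{scale}
\|\psi\,\partial_t^\mu f^t\|_K=O\big(t^{r-\mu}\|\psi\|_K\big)\qquad\hbox{if }\psi\hbox{ vanishes for }|x|\leq\delta/2.
\end{equation}
Here and in the rest of this subsection, implied constants depend on $f$ only through $r$ and finitely many of the $A_\alpha$. Define
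$$C_N(f):=\sum_{\ell\in\Z^n}\chi(\ell/N)f(\ell)-\int_{\R^n}\chi(x/N)f(x)\,dx.$$

\medskip\noindent{\bf The inner piece.}
For $N\geq2$, the functions $\psi_N(x):=\chi(x)-\chi\big(\frac{N}{N-1}x\big)$ are supported in the interior of $\Delta$, vanish for $|x|\leq\delta/2$, and are bounded in every norm $\|\cdot\|_K$. Take $g=\psi_Nf^N$ in (\ref{interior}) and use (\ref{scale}). The result is
$$C_N(f)-C_{N-1}(f)=O(N^{r+n-k-1})\qquad\hbox{for every }k.$$
Therefore $C(f):=\lim_{N\to\infty}C_N(f)$ exists, and
\begin{equation}\label{limit}
C_N(f)=C(f)+O(N^{-K})\qquad\hbox{for every }K.
\end{equation}

\medskip\noindent{\bf The outer piece.}
Since $\Delta_{t,h}=t\Delta_{1,h/t}$, we have $\tilde p(t,h,f)=t^n\tilde p(1,h/t,f^t)$. As $\chi$ vanishes near $\partial\Delta$, it follows that
\begin{equation}\label{terms}
\left.\partial_h^\gamma\,\tilde p(t,h,f)\right|_{h=0}=t^{n-|\gamma|}B_\gamma\big((1-\chi)f^t\big)\qquad\hbox{for }\gamma\neq0.
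\end{equation}
Take $g=(1-\chi)f^N$ in (\ref{RS}). The left side minus the term $\gamma=0$ is
$$p_w(N,f)-\tilde p(N,0,f)-C_N(f).$$
The other terms are given by (\ref{terms}), and the error is $O(N^{r+n-k-1})$ by (\ref{scale}). In view of (\ref{limit}) we obtain, for every $k\geq0$,
\begin{multline}\label{expansion}
p_w(N,f)-\tilde p(N,0,f)\\
=\left.\left(\M^{[k]}\left(\frac{\partial}{\partial h}\right)-\Id\right)\tilde p(N,h,f)\right|_{h=0}+C(f)+O(N^{r+n-k-1}).
\end{multline}
This is the required formula. It remains to read off its consequences.

\subsection{Expansion in powers of $N$.}
Suppose that $f\in S^r$. For large $N$ we have $(1-\chi)f_j^N=N^{r_j}(1-\chi)f_j^\circ$, so for the symbol $f_j$ each term (\ref{terms}) is a multiple of a single power of $N$. If $r_J<-n$, the remainder $\rho:=f-(f_0+\dots+f_J)$ is summable and integrable. Estimating tails, we see that $p_w(N,\rho)-\tilde p(N,0,\rho)$ and $C_N(\rho)$ both equal
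$$\sum_{\ell\in\Z^n}\rho(\ell)-\int_{\R^n}\rho(x)\,dx+O(N^{r_J+n}).$$
Hence $p_w(N,\rho)-\tilde p(N,0,\rho)=C(\rho)+O(N^{r_J+n})$. Add to this the formulas (\ref{expansion}) for $f_0,\dots,f_J$. Since $C$ is linear and $J$ and $k$ are arbitrary, we get
\begin{equation}\label{powers}
p_w(N,f)-\tilde p(N,0,f)\sim C(f)+\sum_{j\geq0}\sum_{\gamma\neq0}b_\gamma\,B_\gamma\big((1-\chi)f_j^\circ\big)\,N^{r_j+n-|\gamma|}.
\end{equation}
Only finitely many terms have exponent above any given bound. By (\ref{terms}), this is the series $(\M(\partial/\partial h)-\Id)\tilde p(N,h,f)|_{h=0}+C(f)$ with the homogeneous terms of $f$ inserted one at a time, which is the meaning given to it in \cite{GSW}.

Next we check that the left side is a symbol in $N$. For any symbol $f$ of order $r$, the estimate (\ref{scale}) and the bound on $B_\gamma$ show that (\ref{terms}) is a symbol of order $r+n-|\gamma|$ in $t\geq1$. So (\ref{expansion}) is an expansion in symbols whose orders tend to $-\infty$, as is (\ref{powers}). Every such series is the asymptotic expansion of some symbol $\sigma(t)$ \cite[Proposition 18.1.3]{Ho}. The numbers $e_N:=p_w(N,f)-\tilde p(N,0,f)-\sigma(N)$ then decrease faster than any power of $N$. Choose $\beta\in C_0^\infty(-\frac12,\frac12)$ with $\beta(0)=1$. The function
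$$\sigma(t)+\sum_{N\geq1}e_N\,\beta(t-N)$$
is a symbol with the same expansion, and takes the required values at the positive integers. If we start from (\ref{powers}), it is polyhomogeneous.

\subsection{Gauged symbols.}
Let $f(x,s)$ be a gauged symbol, and put $C(s):=C(f(\cdot,s))$. Each $C_N(f(\cdot,s))$ is an entire function of $s$, being a finite sum minus an integral over a compact set. For $s$ in a compact set, the symbols $f(\cdot,s)$ satisfy (\ref{symbol}) with a common order and common constants, so the convergence in (\ref{limit}) is uniform. Thus $C(s)$ is entire. For $\Re s<-r-n$, dominated convergence shows that $C(s)$ equals (\ref{difference}).

The expression (\ref{difference}) does not involve $\Delta$, $w$ or $\chi$, so neither does its continuation $C(s)$. Every symbol $f$ is the value at $s=0$ of the gauged symbol $f(x)(1+|x|^2)^{s/2}$. So $C(f)$ depends on $f$ alone.

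Collecting these results, we have the theorem of \cite{GSW}. Theorem \ref{regular} is the special case in which $\Delta$ is regular and all $q_i=1$.

\begin{theorem}\label{main}
Let $\Delta$ be a simple polytope with integer vertices and with the origin in its interior, let $q_1,\dots,q_m\in\C$ be any weights, and let $f$ be a symbol of order $r$. Then $p_w(N,f)-\tilde p(N,0,f)$ is a symbol in $N$, and
$$p_w(N,f)-\tilde p(N,0,f)\sim\left.\left(\M\left(\frac{\partial}{\partial h}\right)-\Id\right)\tilde p(N,h,f)\right|_{h=0}+C(f),$$
the error after truncating $\M$ at degree $k$ being $O(N^{r+n-k-1})$. If $f\in S^r$, this symbol is polyhomogeneous, with expansion (\ref{powers}).

For every gauged symbol with $f(x,0)=f(x)$, the function $C(s)=C(f(\cdot,s))$ is entire, satisfies $C(0)=C(f)$, and is given for $\Re s<-r-n$ by
$$C(s)=\sum_{\ell\in\Z^n}f(\ell,s)-\int_{\R^n}f(x,s)\,dx.$$
Neither $C(s)$ nor $C(f)$ depends on the polytope or on the weights.
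\end{theorem}

\noindent{\bf Remarks. 1.} If $f$ is a polynomial of degree $r$, then $\|\chi f^N\|_K=O(N^r)$ for every $K$. So (\ref{interior}) applies directly to $g=\chi f^N$, and gives $C(f)=0$.

{\bf 2.} The proof also describes the constant without analytic continuation. Any $\chi\in C_0^\infty(\R^n)$ which equals $1$ near the origin is supported inside a large cube. So for every such $\chi$,
$$C(f)=\lim_{N\to\infty}\left(\sum_{\ell\in\Z^n}\chi(\ell/N)f(\ell)-\int_{\R^n}\chi(x/N)f(x)\,dx\right),$$
and the convergence is faster than any power of $1/N$.

\end{document}
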